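\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\W}{\mathcal{W}_{2}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\av}{\frac1N\sum_{i=1}^N}

\begin{document}
\title[A short proof of propagation of chaos]{Mean-Field Stochastic PDEs: A Short Proof of Dimension-Free Propagation of Chaos without Loss in the Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the propagation of chaos theorems of Hong, Liu and Yang for locally monotone mean-field stochastic PDEs on an $\alpha$-uniformly convex space. One computation gives the mean-square rate $N^{-1/\alpha}$ in general, and the rate $N^{-1/(\alpha-1)}$ under strong monotonicity. The second rate removes a loss in the exponent, which they left as an open problem, and it is optimal for $\alpha=2$. The moment condition on the initial data is also weakened.

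The proof rests on one estimate: the empirical energy of the interacting system exceeds a constant only by a random variable of mean square $O(N^{-1})$.

\bigskip\noindent
\textbf{Keywords}: McKean--Vlasov equation; Variational solution; Local monotonicity; Propagation of chaos; Uniform convexity.\\
\textbf{Mathematics Subject Classification (2020)}: 60H15, 60K35
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Large systems of weakly interacting particles occur in kinetic theory, in fluid models and in sampling algorithms. When the number $N$ of particles is large, any fixed group of them should behave like independent solutions of a McKean--Vlasov equation. This phenomenon is called propagation of chaos (PoC); see \cite{CD,S} for surveys.

The standard way to quantify it is the synchronous coupling of McKean and Sznitman \cite{S}, in which each particle shares its noise and initial value with a solution of the limit equation. For Lipschitz kernels, Gronwall's lemma bounds the mean-square distance between the two by $CN^{-1}$. For kernels of super-linear growth the Gronwall coefficient is random and need not have exponential moments, so this argument breaks down.

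\subsection{Propagation of chaos}
In a Gelfand triple $\V\subset\HH\subset\V^*$, consider the interacting particle system
\begin{equation}\label{IPS}
dX^{i,N}_t=\A(t,X^{i,N}_t,\mu^N_t)\,dt+\B(t,X^{i,N}_t,\mu^N_t)\,dW^i_t,\qquad X^{i,N}_0=\xi^i,
\end{equation}
with $\mu^N_t:=\frac1N\sum_{j=1}^N\delta_{X^{j,N}_t}$, and the non-interacting system
\begin{equation}\label{nIPS}
dX^{i}_t=\A(t,X^{i}_t,\mu_t)\,dt+\B(t,X^{i}_t,\mu_t)\,dW^i_t,\qquad X^i_0=\xi^i,\quad \mu_t:=\mathscr L_{X^i_t}.
\end{equation}
Hong, Liu and Yang \cite[Theorems 1.1 and 1.2]{HLY} obtained dimension-free rates for this coupling when $\V$ is $\alpha$-uniformly convex and the coefficients satisfy a decoupled local monotonicity condition. Their mean-square rate is $N^{-1/\alpha}$. Under strong monotonicity it becomes $N^{-\theta/(\alpha-1)}$, where $\theta<1$ depends on the available moments, and they ask whether one can take $\theta=1$.

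The following informal statement contains both of their theorems and answers the question. The precise versions are Theorems \ref{rate1} and \ref{rate2}.

\begin{theorem}
Let $\V$ be $\alpha$-uniformly convex with $\alpha\ge2$. Under the hypotheses of either PoC theorem of \cite{HLY},
\[
\max_{i\le N}\E\Big[\sup_{t\le T}\|X^{i,N}_t-X^i_t\|_\HH^2\Big]\lesssim N^{-\frac1\alpha}.
\]
In the strongly monotone case,
\[
\max_{i\le N}\E\Big[\sup_{t\le T}\|X^{i,N}_t-X^i_t\|_\HH^2+\int_0^T\|X^{i,N}_t-X^i_t\|_\V^\alpha\,dt\Big]\lesssim N^{-\frac1{\alpha-1}}.
\]
\end{theorem}

The idea is as follows. The averaged squared error $D_t$ satisfies
\[
dD_t\le g_tD_t\,dt+(\text{sampling error})\,dt+d(\text{local martingale})
\]
with a random coefficient $g_t$. The only difficult quantity is $J=\int_0^Tg_tD_t\,dt$. We introduce an empirical energy $\En$ which dominates it pathwise, $J\lesssim\En^2$. The martingale part of this energy is an average of $N$ orthogonal martingales, even when the particles interact. Hence $\En\lesssim1+R$ with $\E R^2\lesssim N^{-1}$. On $\{R\le1\}$ the integral of $g$ is bounded, and an integrating factor controls $J$. On $\{R>1\}$ we simply have $J\lesssim R^2$.

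We now compare this with earlier work. The proof in \cite{HLY} stops the independent system when its empirical energy becomes large. In the strongly monotone case it adds a second stopping time for the distance between the two empirical measures, and feeds the stopped error estimate back to bound the probability of stopping. It uses the inequalities of Lenglart and Rosenthal, a stochastic Gronwall lemma and interpolation. The factor $\theta$ comes from the interpolation and from H\"older's inequality on the exceptional event. None of these steps is needed below, where stopping times only localize martingales. We do keep two ideas of \cite{HLY}: the comparison through the empirical measure of the independent copies, and the use of the smoothness of $\V^*$ for the sampling error.

In finite dimensions, Gerber, Hoffmann and Vaes \cite{GHV} and Vaes \cite{V} reached the Monte Carlo rate for consensus-based and ensemble Langevin dynamics by isolating an event on which empirical moments are large. The closest precedent for our energy estimate is due to Gerber, Hoffmann, Kim and Vaes \cite{GHKV}, who prove a concentration inequality directly for the interacting system of consensus-based optimization. The integrating factor is the usual device in uniqueness proofs for locally monotone equations (cf.\ \cite{LR,RSZ}). What we add is the pairing of $J\lesssim\En^2$ with a second-moment bound that follows from coercivity alone.

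Our results are a priori estimates, valid for any solutions of \eqref{IPS} and \eqref{nIPS}. The existence theorems of \cite{HLY} are separate results, which we do not reprove. No result of \cite{HLY} is used in our proofs.

\subsection*{Structure of the paper}
Section \ref{secmain} gives the setting and the precise statements, and Section \ref{secex} applies them to three models. The proof is in Section \ref{secproof}. For completeness, the Appendix proves a classical inequality for independent sums.

\section{Main results}\label{secmain}
\subsection{Preliminaries}
Let $U$ and $\HH$ be separable Hilbert spaces, and let $\V$ be a separable reflexive Banach space embedded continuously and densely in $\HH$. We write $|\cdot|$ for the norm of $\HH$ and $\|\cdot\|_{L_2}$ for the Hilbert--Schmidt norm on $L_2(U;\HH)$. The bracket $\langle\cdot,\cdot\rangle$ denotes the inner product of $\HH$ and its extension to $\V^*\times\V$.

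Fix $T>0$, $\alpha\ge2$ and $\beta>0$, and put $\alpha':=\alpha/(\alpha-1)\in(1,2]$. The space $\V$ is \emph{$\alpha$-uniformly convex} if, for some $c_0>0$,
\begin{equation}\label{convex}
\|u+v\|_\V\le2-c_0\|u-v\|_\V^\alpha\qquad\text{whenever }\|u\|_\V=\|v\|_\V=1.
\end{equation}
Let $\mathfrak M$ be the set of probability measures $\mu$ on $\V$ for which $\mu(\|\cdot\|_\V^\alpha+|\cdot|^2+|\cdot|^\beta)<\infty$. Let $\W$ be the $2$-Wasserstein distance for the norm of $\HH$, and set
\[
\Gamma(u,\mu):=\big(1+\|u\|_\V^\alpha+\mu(\|\cdot\|_\V^\alpha)\big)\big(1+|u|^\beta+\mu(|\cdot|^\beta)\big).
\]

Let $W$ be a cylindrical Wiener process on $U$. We call a continuous adapted $\HH$-valued process $Z$ \emph{admissible} if $dZ_t=a_t\,dt+b_t\,dW_t$ in $\V^*$, where $a,b$ are progressively measurable and
\[
\int_0^T\big(\|Z_t\|_\V^\alpha+\|a_t\|_{\V^*}^{\alpha'}+\|b_t\|_{L_2}^2\big)dt<\infty\quad\text{a.s.}
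\]
Such a process satisfies It\^o's formula \cite{KR,GK}:
\begin{equation}\label{ito}
d|Z_t|^2=\big(2\langle a_t,Z_t\rangle+\|b_t\|_{L_2}^2\big)dt+2\langle Z_t,b_t\,dW_t\rangle.
\end{equation}
Apart from \eqref{ito}, we use only textbook facts on real continuous martingales.

\subsection{Quantitative propagation of chaos}
Let $\A:[0,T]\times\V\times\mathfrak M\to\V^*$ and $\B:[0,T]\times\V\times\mathfrak M\to L_2(U;\HH)$ be measurable. Let $W^1,\dots,W^N$ be independent cylindrical Wiener processes with respect to a filtration $(\mathscr F_t)$, and let $\xi^1,\dots,\xi^N$ be i.i.d.\ $\mathscr F_0$-measurable $\HH$-valued random variables.

\begin{definition}\label{defsol}
A solution of \eqref{IPS} is a family of admissible processes which satisfies \eqref{IPS} and is adapted to the augmented filtration of $(\xi^j,W^j)_{j\le N}$.

A solution of \eqref{nIPS} is an admissible process $X^1$ which satisfies \eqref{nIPS} and is adapted to the augmented filtration of $(\xi^1,W^1)$, with $\mu_t\in\mathfrak M$ for a.e.\ $t$ and $\int_0^T\E|X^1_t|^2dt<\infty$. Then $X^i$ denotes the same functional of $(\xi^i,W^i)$.
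\end{definition}

We assume that there are constants $L,\delta>0$, $\delta_0\ge0$ and
\[
p>2\beta+4
\]
such that $\E|\xi^1|^p<\infty$ and the following conditions hold for a.e.\ $t$, all $u,v,y\in\V$ and all $\mu,\nu\in\mathfrak M$.

\begin{enumerate}
\item[$(\mathbf C_1)$] (Coercivity)
\[
2\langle\A(t,u,\mu),u\rangle+(p-1)\|\B(t,u,\mu)\|_{L_2}^2+\delta\|u\|_\V^\alpha\le L\big(1+|u|^2+\mu(|\cdot|^2)\big).
\]
\item[$(\mathbf C_2)$] (Decoupled local monotonicity) The two quantities
\begin{gather*}
\langle\A(t,u,\mu)-\A(t,v,\nu),u-v\rangle+\delta_0\|u-v\|_\V^\alpha,\\
\|\B(t,u,\mu)-\B(t,v,\nu)\|_{L_2}^2
\end{gather*}
are both bounded above by
\begin{align*}
\Theta(u,\mu;v,\nu):={}&L\big(\Gamma(0,\mu)+\Gamma(0,\nu)\big)|u-v|^2\\
&+L\big(\Gamma(u,\mu)+\Gamma(v,\nu)\big)\W(\mu,\nu)^2.
\end{align*}
\item[$(\mathbf C_3)$] (Interaction kernels) There are measurable maps $\tilde\A$ and $\tilde\B$ with
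\[
\|\tilde\A(t,u,y)\|_{\V^*}^{\alpha'}\le L\,\Gamma(u,\delta_y),\qquad\|\tilde\B(t,u,y)\|_{L_2}^2\le L(1+|u|^\beta+|y|^\beta),
\]
such that, whenever the integrals exist,
\begin{align*}
\|\A(t,u,\mu)-\A(t,u,\nu)\|_{\V^*}&\le L\Big\|\int\tilde\A(t,u,y)(\mu-\nu)(dy)\Big\|_{\V^*},\\
\|\B(t,u,\mu)-\B(t,u,\nu)\|_{L_2}&\le L\Big\|\int\tilde\B(t,u,y)(\mu-\nu)(dy)\Big\|_{L_2}.
\end{align*}
\end{enumerate}

Constants denoted by $C$, or implied by $\lesssim$, depend only on $T,\alpha,\beta,p,L,\delta,\delta_0,c_0$ and $\E|\xi^1|^p$. In particular they depend neither on $N$ nor on any dimension.

\begin{theorem}\label{rate1}
Let $\V$ be $\alpha$-uniformly convex, and assume $(\mathbf C_1)$--$(\mathbf C_3)$ with $\delta_0\ge0$. Then any solutions of \eqref{IPS} and \eqref{nIPS} satisfy
\[
\max_{i\le N}\E\Big[\sup_{t\le T}|X^{i,N}_t-X^i_t|^2\Big]\lesssim N^{-\frac1\alpha}.
\]
\end{theorem}

\begin{theorem}\label{rate2}
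If in addition $\delta_0>0$, then
\[
\max_{i\le N}\E\Big[\sup_{t\le T}|X^{i,N}_t-X^i_t|^2+\int_0^T\|X^{i,N}_t-X^i_t\|_\V^\alpha\,dt\Big]\lesssim N^{-\frac1{\alpha-1}}.
\]
\end{theorem}

\begin{remark}
These statements contain Theorems 2.14 and 2.16 of \cite{HLY}, the precise forms of Theorems 1.1 and 1.2 there.

(i) Conditions $(\mathbf C_1)$ and $(\mathbf C_3)$ are $(\mathbf A_3)$ and $(\mathbf A_6)$ of \cite{HLY}. The functions $\rho,\eta$ of that paper are bounded by a multiple of $\Gamma$. Hence its condition $(\mathbf A_5')$ implies $(\mathbf C_2)$ with $\delta_0=0$, and $(\mathbf A_5'')$ implies $(\mathbf C_2)$ with $\delta_0>0$. The strong solutions considered there belong to the class of Definition \ref{defsol}; the growth condition $(\mathbf A_4)$ gives the integrability of the drift.

(ii) We do not need the further requirements $p\ge4\beta$ and $p>2\beta(\alpha-1)$, the compactness of $\V\subset\HH$, or the restriction $\beta\ge2$ and the special bound on $\eta$ in $(\mathbf A_5'')$.

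(iii) The pathwise and pointwise rates in \cite[Theorem 2.16]{HLY} are $N^{-\theta/(\alpha-1)}$ with
\[
\theta=\frac{q-\beta}{q-2}\cdot\frac{p'-2}{p'}\qquad\text{and}\qquad\theta=\frac{p-\beta}{p},
\]
respectively, where $2\le\beta<q<p$ and $2<p'<2p/\beta$. Theorem \ref{rate2} gives $\theta=1$ in both cases, which settles the problem posed after that theorem.
\end{remark}

\begin{remark}
For $\alpha=2$ the rate in Theorem \ref{rate2} is optimal. Take $U=\V=\HH=\mathbb R$, $\A(u,\mu)=\int y\,\mu(dy)$, $\B=1$ and $\xi^i=0$. The assumptions hold with $\delta_0=1$. Here $X^i=W^i$ and
\[
X^{i,N}_T-X^i_T=\frac1N\sum_{j=1}^N\int_0^Te^{T-s}W^j_s\,ds,
\]
whose variance is a positive multiple of $N^{-1}$. We make no claim of optimality for $\alpha>2$.
\end{remark}

\section{Examples/Applications}\label{secex}
We revisit the three models of \cite[Section 3]{HLY}. In each of them $\alpha=2$, $\B$ is a constant Hilbert--Schmidt operator, and $\A(u,\mu)=\int\tilde\A(u,y)\mu(dy)$. We check the assumptions with $\delta_0>0$, so that Theorem \ref{rate2} gives the rate $N^{-1}$ for their solutions. Write $w=u-v$. In the last two examples $\HH=L^2(0,1)$ and $\V=W^{1,2}_0(0,1)$ with $\|u\|_\V=|\partial_xu|$, so that $\|u\|_\infty\le\|u\|_\V$.

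\subsection{Stochastic Stein variational gradient descent}
Let $\V=\HH=\mathbb R$ and $\lambda>0$. For integers $k,\ell,n\ge1$, take
\[
\tilde\A(u,y)=-\lambda^{-1}u^{2n-1}-u^{2k-1}P(y),\qquad P(y)=(2\ell-1)y^{2\ell-2}+y^{2(\ell+n)-2}.
\]
Since $P\ge0$, we have $u\A(u,\mu)\le0$ and
\begin{align*}
(\A(u,\mu)-\A(v,\nu))w&\le|v|^{2k-1}|w|\,|\mu(P)-\nu(P)|\\
&\le C\big(1+(\mu+\nu)(|\cdot|^{4(\ell+n)-6})\big)|w|^2+|v|^{4k-2}\W(\mu,\nu)^2.
\end{align*}
The assumptions hold with $\delta_0=1$ and $\beta=\max\{8k-6,8(\ell+n)-10\}$.

\subsection{Mean-field Allen--Cahn equations}
Take $\tilde\A(u,y)=\partial_x^2u+u-uy^2$. Then $\|\tilde\A(u,y)\|_{\V^*}\le(2+|y|^2)\|u\|_\V$ and $\langle\A(u,\mu),u\rangle\le|u|^2-\|u\|_\V^2$. Factoring $y_1^2-y_2^2$ under a coupling of $\mu$ and $\nu$ gives
\[
\langle\A(u,\mu)-\A(v,\nu),w\rangle+\|w\|_\V^2\le\big(1+(\mu+\nu)(\|\cdot\|_\V^2)\big)|w|^2+\|v\|_\V^2\,\W(\mu,\nu)^2.
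\]
Thus $\beta=4$ works, and the estimate holds for $p>12$.

\subsection{Lagrangian averaged Burgers equations}
Take $\tilde\A(u,y)=\partial_x^2u-\psi(y)\partial_xu$ with $\psi\in C_b^1(\mathbb R)$. Then $\|\tilde\A(u,y)\|_{\V^*}\le(1+\|\psi\|_\infty)\|u\|_\V$ and
\begin{align*}
\langle\A(u,\mu)-\A(v,\nu),w\rangle\le{}&-\|w\|_\V^2+\|\psi\|_\infty\|w\|_\V|w|\\
&+\|\psi'\|_\infty\|v\|_\V\|w\|_\V\W(\mu,\nu).
\end{align*}
Young's inequality gives $(\mathbf C_2)$ with $\delta_0=\frac12$, and the choice $v=0$ gives $(\mathbf C_1)$. Every $\beta>0$ works, so the estimate holds for $p>4$.

\section{Proof of quantitative propagation of chaos}\label{secproof}
Subsection \ref{secenergy} contains the energy estimate, and Subsection \ref{secsample} treats the sampling error. Both theorems are then proved together in Subsection \ref{secend}. Throughout, we write
\[
Y^i:=X^{i,N},\qquad\Delta^i:=X^i-Y^i,\qquad D_t:=\av|\Delta^i_t|^2,\qquad\bar\mu^N_t:=\av\delta_{X^i_t}.
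\]

\subsection{Uniform in $N$ bounds}\label{secenergy}
Let $Z=(Z^i)_{i\le N}$ be either $(X^i)_{i\le N}$ or $(Y^i)_{i\le N}$, and write $dZ^i=a^i\,dt+b^i\,dW^i$. Put $z^i:=1+|Z^i|^2$ and
\[
h_k:=\av(z^i)^k,\qquad w_k:=\av(z^i)^{k-1}\big(\|Z^i\|_\V^\alpha+\|b^i\|_{L_2}^2\big).
\]
With $m:=1+\beta/2$, so that $4m<p$, define the empirical energies
\[
\En_Z:=\sup_{t\le T}h_m(t)+\int_0^Tw_m(t)\,dt,\qquad\En:=\En_X+\En_Y.
\]

\begin{lemma}\label{energy}
There is a random variable $R\ge0$ such that $\En\lesssim1+R$ a.s.\ and $\E R^2\lesssim N^{-1}$. In particular, $\E[\En]\lesssim1$.
\end{lemma}

\begin{proof}
By \eqref{ito}, $(\mathbf C_1)$, localization and Fatou's lemma,
\[
\E|X^1_t|^2\le\E|\xi^1|^2+L\int_0^t(1+2\E|X^1_s|^2)\,ds.
\]
Gronwall's lemma gives $\sup_t\mu_t(|\cdot|^2)\lesssim1$. Since $h_1\ge1$, condition $(\mathbf C_1)$ therefore yields, for both choices of $Z$,
\begin{equation}\label{coer}
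2\langle a^i,Z^i\rangle+(p-1)\|b^i\|_{L_2}^2+\delta\|Z^i\|_\V^\alpha\le L'(z^i+h_1)
\end{equation}
with a constant $L'\lesssim1$.

Let $k\in\{m,2m\}$. By \eqref{ito} and the scalar It\^o formula,
\[
d(z^i)^k\le k(z^i)^{k-1}\big(2\langle a^i,Z^i\rangle+(2k-1)\|b^i\|_{L_2}^2\big)dt+2k(z^i)^{k-1}\langle Z^i,b^i\,dW^i\rangle.
\]
Insert \eqref{coer}, average over $i$, and use $h_{k-1}h_1\le h_k$, which follows from Jensen's inequality. With $c:=\min\{\delta,p-4m\}>0$ and $\lambda:=4mL'$, the drift of $h_k$ is at most $\lambda h_k-cw_k$. Hence
\begin{equation}\label{lyap}
e^{-\lambda t}h_k(t)+c\int_0^te^{-\lambda s}w_k(s)\,ds\le S^k_t,
\end{equation}
where
\[
S^k_t:=h_k(0)+\frac{2k}N\sum_{i=1}^N\int_0^te^{-\lambda s}(z^i_s)^{k-1}\langle Z^i_s,b^i_s\,dW^i_s\rangle.
\]

First take $k=2m$. By \eqref{lyap} the local martingale $S^{2m}$ is nonnegative, so it is a supermartingale. Thus
\[
\E\int_0^Tw_{2m}\,dt\lesssim\E h_{2m}(0)=\E(1+|\xi^1|^2)^{2m}\lesssim1.
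\]
Now take $k=m$. The $W^i$ are independent, so the quadratic variation of $S^m$ satisfies
\[
\E\langle S^m\rangle_T\le\frac{4m^2}{N^2}\sum_{i=1}^N\E\int_0^T(z^i)^{2m-1}\|b^i\|_{L_2}^2\,dt\le\frac{4m^2}N\,\E\int_0^Tw_{2m}\,dt\lesssim\frac1N.
\]
Also $\operatorname{Var}h_m(0)\lesssim N^{-1}$, because the $\xi^i$ are i.i.d. By Doob's inequality,
\[
R_Z:=\sup_{t\le T}|S^m_t-\E h_m(0)|\qquad\text{satisfies}\qquad\E R_Z^2\lesssim N^{-1}.
\]
Finally \eqref{lyap} gives $\En_Z\lesssim\sup_tS^m_t\lesssim1+R_Z$. Take $R:=R_X+R_Y$.
\end{proof}

The energy controls all the coefficients that we shall meet. Define
\[
g_t:=\frac{8L}N\sum_{i=1}^N\big(\Gamma(X^i_t,\bar\mu^N_t)+\Gamma(Y^i_t,\mu^N_t)\big),\qquad G_t:=\int_0^tg_s\,ds.
\]

\begin{lemma}\label{coef}
Almost surely,
\begin{equation}\label{pathwise}
G_T\lesssim\En^{2-\frac1m}\qquad\text{and}\qquad\sup_{t\le T}D_t\lesssim\En^{\frac1m}.
\end{equation}
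Moreover, for all $i,j\le N$,
\begin{equation}\label{moments}
\sup_{t\le T}\E|X^i_t|^\beta+\int_0^T\E\,\Gamma(X^i_t,\delta_{X^j_t})\,dt\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Put $\phi(u):=1+\|u\|_\V^\alpha$ and $\chi(u):=(1+|u|^2)^{m-1}$. Then $\phi,\chi\ge1$ and
\[
\Gamma(u,\nu)\le2\big(\phi(u)+\nu(\phi)\big)\big(\chi(u)+\nu(\chi)\big).
\]
Expanding the product, we see that each of the three integrals
\begin{equation}\label{three}
\int\Gamma(u,\nu)\nu(du),\qquad\iint\Gamma(u,\delta_y)\nu(du)\nu(dy),\qquad\int\Gamma(u,\delta_u)\nu(du)
\end{equation}
is at most $8\nu(\chi)\nu(\phi\chi)$.

If $\nu$ is the empirical measure of $Z_t$, then $\nu(\chi)\le h_m^{1-1/m}$ and $\nu(\phi\chi)\le h_m+w_m$. Integration in time gives the bound on $G_T$. The bound on $D$ follows from $|\Delta^i|^2\le2|X^i|^2+2|Y^i|^2$ and $h_1\le h_m^{1/m}$.

Since $\mu_t=\E\bar\mu^N_t$, we also have
\[
\sup_t\mu_t(\chi)+\int_0^T\mu_t(\phi\chi)\,dt\lesssim\E[\En]\lesssim1.
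\]
The bound on the last two integrals in \eqref{three}, with $\nu=\mu_t$, now gives \eqref{moments}.
\end{proof}

\subsection{The sampling error}\label{secsample}
The geometry of $\V$ enters only through the following classical inequality \cite{HP,P}, which is proved in the Appendix.

\begin{lemma}\label{type}
Assume \eqref{convex}. If $\zeta_1,\dots,\zeta_n$ are independent centered $\V^*$-valued random variables, then
\[
\E\Big\|\sum_{j=1}^n\zeta_j\Big\|_{\V^*}^{\alpha'}\lesssim\sum_{j=1}^n\E\|\zeta_j\|_{\V^*}^{\alpha'}.
\]
\end{lemma}

As in \cite{HLY}, we apply it to the errors made by replacing $\mu_t$ with $\bar\mu^N_t$:
\[
\varepsilon^i_t:=\A(t,X^i_t,\mu_t)-\A(t,X^i_t,\bar\mu^N_t),\qquad\vartheta^i_t:=\B(t,X^i_t,\mu_t)-\B(t,X^i_t,\bar\mu^N_t).
\]

\begin{lemma}\label{sample}
For every $i\le N$,
\[
\E\int_0^T\|\varepsilon^i_t\|_{\V^*}^{\alpha'}dt\lesssim N^{-\frac1{\alpha-1}},\qquad\E\int_0^T\|\vartheta^i_t\|_{L_2}^2dt\lesssim N^{-1}.
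\]
\end{lemma}

\begin{proof}
Fix $i$ and set
\[
\zeta_j(t):=\tilde\A(t,X^i_t,X^j_t)-\int\tilde\A(t,X^i_t,y)\mu_t(dy).
\]
By $(\mathbf C_3)$, Jensen's inequality and \eqref{moments}, this is well defined for a.e.\ $(t,\omega)$, and $\int_0^T\E\|\zeta_j\|_{\V^*}^{\alpha'}dt\lesssim1$ for every $j$, including $j=i$. Given $X^i_t$, the variables $\zeta_j(t)$ with $j\ne i$ are independent and centered. Split off the term $j=i$ and apply Lemma \ref{type} conditionally. Together with $(\mathbf C_3)$, this gives
\[
\E\int_0^T\|\varepsilon^i\|_{\V^*}^{\alpha'}dt\lesssim N^{-\alpha'}\sum_{j=1}^N\int_0^T\E\|\zeta_j\|_{\V^*}^{\alpha'}dt\lesssim N^{1-\alpha'}=N^{-\frac1{\alpha-1}}.
\]
The same argument applies to $\vartheta^i$, with exponent $2$ and with orthogonality in the Hilbert space $L_2(U;\HH)$ in place of Lemma \ref{type}.
\end{proof}

\subsection{Proof of Theorems \ref{rate1} and \ref{rate2}}\label{secend}
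Set
\begin{gather*}
\Xi:=\av\E\Big[\sup_{t\le T}|\Delta^i_t|^2\Big],\qquad\Lambda:=\av\E\int_0^T\|\Delta^i_t\|_\V^\alpha\,dt,\\
r^i_t:=2\|\varepsilon^i_t\|_{\V^*}\|\Delta^i_t\|_\V+2\|\vartheta^i_t\|_{L_2}^2,\qquad\varrho:=\av\E\int_0^Tr^i_t\,dt.
\end{gather*}
Lemma \ref{energy}, H\"older's inequality and Lemma \ref{sample} give
\begin{equation}\label{rho}
\Lambda\lesssim\E[\En]\lesssim1,\qquad\varrho\lesssim\Lambda^{\frac1\alpha}N^{-\frac1\alpha}+N^{-1}.
\end{equation}

\medskip\noindent\textbf{Step 1.} We derive the differential inequality for the error. Let
\[
\Theta^i_t:=\Theta(X^i_t,\bar\mu^N_t;Y^i_t,\mu^N_t),\qquad\sigma^i_t:=\B(t,X^i_t,\mu_t)-\B(t,Y^i_t,\mu^N_t).
\]
Add and subtract the coefficients at $(X^i_t,\bar\mu^N_t)$. Then $(\mathbf C_2)$ gives $\|\sigma^i\|_{L_2}^2\le2\Theta^i+2\|\vartheta^i\|_{L_2}^2$ and, by \eqref{ito},
\begin{equation}\label{diff}
d|\Delta^i_t|^2+2\delta_0\|\Delta^i_t\|_\V^\alpha\,dt\le(4\Theta^i_t+r^i_t)\,dt+dM^i_t,
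\end{equation}
where $M^i_t:=2\int_0^t\langle\Delta^i_s,\sigma^i_s\,dW^i_s\rangle$. Since $\W(\bar\mu^N_t,\mu^N_t)^2\le D_t$ and $\Gamma(0,\nu)\le\Gamma(u,\nu)$, we have
\begin{equation}\label{theta}
\av4\Theta^i_t\le g_tD_t.
\end{equation}

\medskip\noindent\textbf{Step 2.} We show that $J:=\int_0^Tg_tD_t\,dt$ satisfies
\begin{equation}\label{J}
\E J\lesssim\varrho+N^{-1}.
\end{equation}
Average \eqref{diff} over $i$, use \eqref{theta}, and apply the product rule with $e^{-2G_t}$. As $D_0=0$, we obtain
\begin{equation}\label{weight}
e^{-2G_t}D_t+\int_0^te^{-2G_s}g_sD_s\,ds\le\av\int_0^tr^i_s\,ds+\widetilde M_t
\end{equation}
for a continuous local martingale $\widetilde M$ starting at $0$. Put $\widetilde J:=\int_0^Te^{-2G_s}g_sD_s\,ds$. Localization and monotone convergence give $\E\widetilde J\le\varrho$.

Now use Lemma \ref{energy} and \eqref{pathwise}. On $\{R\le1\}$ we have $G_T\lesssim1$, so $J\le e^{2G_T}\widetilde J\lesssim\widetilde J$. On $\{R>1\}$ we have
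\[
J\le G_T\sup_{t\le T}D_t\lesssim\En^2\lesssim R^2.
\]
Hence $J\lesssim\widetilde J+R^2$ almost surely, and \eqref{J} follows.

\medskip\noindent\textbf{Step 3.} We deduce the rates for the averaged errors. Let
\[
Q^i:=\int_0^T(4\Theta^i_t+r^i_t)\,dt,\qquad\tau:=T\wedge\inf\{t:|\Delta^i_t|\ge n\}.
\]
By \eqref{diff},
\[
\sup_{t\le\tau}|\Delta^i_t|^2+2\delta_0\int_0^\tau\|\Delta^i_t\|_\V^\alpha\,dt\le2Q^i+2\sup_{t\le\tau}|M^i_t|.
\]
The bound on $\sigma^i$ in Step 1 gives $\langle M^i\rangle_\tau\le4Q^i\sup_{t\le\tau}|\Delta^i_t|^2$. By the Burkholder--Davis--Gundy and Young inequalities,
\[
2\,\E\sup_{t\le\tau}|M^i_t|\le\frac12\,\E\sup_{t\le\tau}|\Delta^i_t|^2+C\,\E Q^i.
\]
Absorb the first term, which is finite, let $n\to\infty$, and average over $i$. By \eqref{theta}, \eqref{J} and \eqref{rho},
\begin{equation}\label{master}
\Xi+\delta_0\Lambda\lesssim\E J+\varrho\lesssim\Lambda^{\frac1\alpha}N^{-\frac1\alpha}+N^{-1}.
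\end{equation}
Since $\Lambda\lesssim1$, this gives $\Xi\lesssim N^{-1/\alpha}$. If $\delta_0>0$, Young's inequality gives
\[
C\Lambda^{\frac1\alpha}N^{-\frac1\alpha}\le\frac{\delta_0}2\Lambda+C'N^{-\frac1{\alpha-1}}.
\]
As $\Lambda$ is finite and $\alpha\ge2$, \eqref{master} then yields $\Xi+\Lambda\lesssim N^{-1/(\alpha-1)}$.

\medskip\noindent\textbf{Step 4.} It remains to pass from averages to single particles. Apply Step 1 to two solutions of \eqref{IPS} with the same data, each with its own empirical measure. There is no sampling error, so \eqref{weight} holds with $r^i=0$. Also $G_T<\infty$ a.s., by the proof of Lemma \ref{coef}. Thus $\widetilde M$ is a nonnegative local martingale starting at $0$. It vanishes, and the two solutions coincide.

The solution of \eqref{IPS} is a measurable function of $(\xi^j,W^j)_{j\le N}$, and by uniqueness this function commutes with permutations of the labels. The pairs $(X^i,Y^i)$ therefore all have the same law, so every term in the averages $\Xi$ and $\Lambda$ equals the average. This proves both theorems.\hfill$\Box$

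\section{Appendix: Proof of Lemma \ref{type}}
The argument is classical. It starts from Lindenstrauss' duality computation \cite{L} and uses Jensen's inequality in place of symmetrization (cf.\ \cite{HNTW}).

Let $x,y\in\V^*$ with $\|x\|_{\V^*}=1$ and $\|y\|_{\V^*}=s$. By reflexivity, $x+y$ and $x-y$ attain their norms at unit vectors $u,v\in\V$. By \eqref{convex} and Young's inequality,
\begin{align*}
\|x+y\|_{\V^*}+\|x-y\|_{\V^*}&=\langle x,u+v\rangle+\langle y,u-v\rangle\\
&\le2-c_0\|u-v\|_\V^\alpha+s\|u-v\|_\V\le2+Cs^{\alpha'}.
\end{align*}
The function $t\mapsto t^{\alpha'-1}$ is $(\alpha'-1)$-H\"older on $[0,\infty)$ with constant $1$. Integration gives
\[
(1+r)^{\alpha'}\le1+\alpha'r+|r|^{\alpha'},\qquad r\ge-1.
\]
Apply this to $r_\pm:=\|x\pm y\|_{\V^*}-1$, which satisfy $|r_\pm|\le s$ and $r_++r_-\le Cs^{\alpha'}$. Adding the two inequalities and using homogeneity, we get
\[
\|x+y\|_{\V^*}^{\alpha'}+\|x-y\|_{\V^*}^{\alpha'}\le2\|x\|_{\V^*}^{\alpha'}+C\|y\|_{\V^*}^{\alpha'},\qquad x,y\in\V^*.
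\]
If $\zeta$ is centered, then $\E\|x-\zeta\|_{\V^*}^{\alpha'}\ge\|x\|_{\V^*}^{\alpha'}$ by Jensen's inequality. Therefore
\[
\E\|x+\zeta\|_{\V^*}^{\alpha'}\le\|x\|_{\V^*}^{\alpha'}+C\,\E\|\zeta\|_{\V^*}^{\alpha'}.
\]
Apply this conditionally with $x=\zeta_1+\dots+\zeta_{j-1}$ and $\zeta=\zeta_j$, for $j=1,\dots,n$ in turn.\hfill$\Box$

\end{document}
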